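\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheoremstyle{colon}{}{}{}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\calo}{\mathcal O}
\newcommand{\del}{\partial}
\newcommand{\db}{\bar\partial}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf Siu's theorem for pluriclosed\\[3mm]
holomorphically symplectic manifolds}
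\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
{\bf Abstract.}
In 1983, Siu proved that every K3 surface is K\"ahler. Todorov proposed
the same statement for irreducible holomorphically symplectic manifolds of
any dimension, and the Bogomolov-Guan manifolds disprove it. We show that
Siu's theorem does extend to all dimensions under one assumption which is
automatic for surfaces, the existence of a Hermitian form $\omega$ with
$\del\db\omega=0$. If a compact complex manifold has such a form, and its
algebra of holomorphic forms is generated by a symplectic form, then it is
hyperk\"ahler. The same holds for holomorphically symplectic manifolds with
$H^1(\calo)=0$, and for fourfolds under Todorov's original hypotheses. We
also obtain a criterion for belonging to Fujiki class~C. Using a recent
theorem of Chen and Zheng, we show that K\"ahlerness is obstructed by a
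single class in $H^1(\calo)$. We then prove that this class vanishes, by
means of the Hodge theory of the twisted de Rham complex.
\end{quote}

{\small\tableofcontents}

\section{Introduction}

\subsection{K\"ahlerness of holomorphically symplectic manifolds}

A simply connected compact complex surface with a holomorphic symplectic
form is K\"ahler. This is Siu's theorem on K3 surfaces \cite{Siu}. Todorov
\cite{To} tried to prove the same in every dimension, for simply connected
holomorphically symplectic manifolds with $H^{2,0}=\C$.

Two kinds of counterexample are classical (see \cite[Section 1.2]{SV}).
Mukai flops of hyperk\"ahler manifolds need not be K\"ahler, although they
belong to Fujiki class~C. The manifolds of Guan and Bogomolov
\cite{Gu,Bo} do not even belong to class~C.

Nevertheless, the Bogomolov-Guan manifolds resemble hyperk\"ahler manifolds
closely. Kurnosov and Verbitsky \cite{KV} showed that their holomorphic
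forms are polynomials in the symplectic form, and that the local Torelli
theorem and the Fujiki formula hold for them. One would therefore like to
know which property of surfaces is missing in higher dimension.

By Gauduchon's theorem \cite{Ga}, every compact complex surface has a
{\bf pluriclosed} Hermitian form, that is, one with $\del\db\omega=0$.
We show that this is the missing property.

\begin{theorem}[Theorem \ref{main}]\label{intro}
Let $(M,\Omega)$ be a compact holomorphically symplectic manifold,
$\dim_\C M=2n$. Assume one of the following.
\begin{description}
\item[(a)] The algebra of holomorphic forms on $M$ is generated by $\Omega$.
\item[(b)] $H^1(M,\calo_M)=0$.
\item[(c)] $b_1(M)=0$, all exact holomorphic 2-forms vanish, and all closed
holomorphic forms of odd degree $k$, $3\le k\le 2n-3$, vanish.
\end{description}
Then $M$ is hyperk\"ahler if and only if it admits a pluriclosed metric.
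Moreover, $M$ is of Fujiki class C if and only if it is bimeromorphic to a
compact manifold admitting a pluriclosed metric.
\end{theorem}

For $n=1$ this is Siu's theorem. For $n=2$ the last condition in (c) is
empty, so Todorov's statement holds for pluriclosed fourfolds
(Corollary \ref{four}). Case (a) has no topological hypothesis, and gives a
characterization of hyperk\"ahler manifolds of maximal holonomy
(Corollary \ref{ihs}).

Both kinds of assumption are needed. The Bogomolov-Guan manifolds satisfy
(a) and are not K\"ahler. The product of a Kodaira-Thurston surface with a
hyperk\"ahler manifold is pluriclosed and holomorphically symplectic, and is
not K\"ahler either. For $n\ge3$ we do not know whether the condition on odd
forms in (c) follows from Todorov's hypotheses; see Conjecture \ref{conj}.

\subsection{The obstruction class}

There has been much recent progress on pluriclosed manifolds. A compact
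pluriclosed manifold is now known to be K\"ahler if it also has a balanced
metric \cite{FV,PB}, or if the pluriclosed form is the $(1,1)$-part of a
closed real form \cite{CZ}. These statements were conjectured by Fino and
Vezzoni, and by Streets and Tian, respectively. The first requires a second
metric. The second requires the whole torsion form $\del\omega$ to be
$\db$-exact, which does not follow formally from any of (a)--(c). For
instance, generalized Kummer varieties of dimension at least four satisfy
all three and have $H^{2,1}\neq0$.

On a holomorphically symplectic manifold, only the symplectic trace of the
torsion matters. Define a $(0,1)$-form $\xi$ by
\[
-i\,\del\omega\wedge\Omega^{n-1}=\xi\wedge\Omega^n .
\]
It is $\db$-closed when $\omega$ is pluriclosed.

\begin{theorem}[Theorem \ref{obstruction}]
A compact holomorphically symplectic manifold $M$ with a pluriclosed form
$\omega$ admits a K\"ahler metric if and only if $[\xi]=0$ in
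$H^1(M,\calo_M)$.
\end{theorem}

The proof adapts the quadratic inequalities used for surfaces by
Harvey and Lawson, Buchdahl and Lamari \cite{HL,Bu,La}, with the
intersection form replaced by the pairing against
$(\Omega\wedge\bar\Omega)^{n-1}$. This bounds the mass of the Hermitian forms
in the Aeppli class of $\omega$. The K\"ahler metric then comes from the
theorem of Chen and Zheng \cite{CZ}, which is the main analytic input of
this paper (Theorem \ref{CZ}).

Case (b) follows at once. In cases (a) and (c) we must deduce the vanishing
of a class in $H^{0,1}$ from assumptions on holomorphic forms, and Hodge
symmetry is not available. We use instead the Hodge theory of pluriclosed
manifolds, due to Cavalcanti \cite{Ca}. It applies to the twisted
differential $d-i\,\del\omega\wedge$, not to $d$. The link between the two
is the identity $\xi\wedge\xi=0$, which says that $\xi\wedge\Omega^{n-1}$ is
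closed for the twisted Dolbeault operator. From this we deduce that $\xi$ is
the $(0,1)$-part of a closed 1-form (Theorem \ref{closed}). A second
argument shows that (a) implies $b_1(M)=0$ (Theorem \ref{betti}).

\section{Preliminaries}

All manifolds are compact and connected. We write $\Lambda^{r,s}$ for
smooth $(r,s)$-forms and $H^{r,s}$ for Dolbeault cohomology, and put
$\Lambda^{*,s}=\bigoplus_r\Lambda^{r,s}$.

\subsection{Holomorphically symplectic manifolds}

\begin{definition}
A {\bf holomorphically symplectic manifold} is a complex manifold $M$ with
a closed, non-degenerate holomorphic 2-form $\Omega$. We write
$\dim_\C M=m=2n$ and $\Theta:=(\Omega\wedge\bar\Omega)^{n-1}$.
\end{definition}

By Yau's theorem, such a manifold is hyperk\"ahler if it is K\"ahler. It has
{\bf maximal holonomy} if, in addition, $\pi_1(M)=0$ and $H^{2,0}(M)=\C$.
In that case its holomorphic forms are generated by $\Omega$ \cite{Be}.

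Non-degeneracy of $\Omega$ implies that the multiplication maps
\begin{equation}\label{lef}
\Omega^n:\ \Lambda^{0,s}\longrightarrow\Lambda^{m,s},\qquad
\Omega^{n-1}:\ \Lambda^{1,s}\longrightarrow\Lambda^{m-1,s}
\end{equation}
are isomorphisms. They commute with $\db$.

\begin{claim}\label{pos}
Let $\Omega$ be any $(2,0)$-form on a complex manifold of dimension $m=2n$,
and $\omega$ a Hermitian form. Then the $(m-1,m-1)$-form
$\omega\wedge\Theta$ is semipositive, and it is strictly positive wherever
$\Omega^n\ne0$.
\end{claim}

\begin{proof}
Since $m$ is even, $h\wedge\bar h$ is a positive volume element for every
non-zero $(m,0)$-covector $h$. Write $\omega=i\sum z_j\wedge\bar z_j$ at a
point. For a $(1,0)$-covector $a$,
\[
ia\wedge\bar a\wedge\omega\wedge\Theta=\sum_j h_j\wedge\bar h_j,
\qquad h_j=a\wedge z_j\wedge\Omega^{n-1}.
\]
If $\Omega^n\neq0$ and $a\neq0$, then $a\wedge\Omega^{n-1}\neq0$, so some
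$h_j$ is non-zero.
\end{proof}

\subsection{Pluriclosed metrics}

\begin{definition}
Let $\omega$ be a pluriclosed Hermitian form on an $m$-dimensional complex
manifold $X$. Its {\bf Aeppli class} consists of the real forms
$\omega'=\omega+\db\alpha+\del\bar\alpha$, with $\alpha\in\Lambda^{1,0}$.
The {\bf mass} of $\omega'$ is $\int_X\omega'\wedge\omega^{m-1}$.
\end{definition}

\begin{theorem}[Chen-Zheng, \cite{CZ}]\label{CZ}
Let $X$ be a compact complex manifold with a pluriclosed Hermitian form
$\omega$. Then $X$ admits a K\"ahler metric if and only if the smooth
positive forms in the Aeppli class of $\omega$ have uniformly bounded mass.
\end{theorem}

\subsection{Pluriclosed models}

We prove both assertions of Theorem \ref{intro} together, using the
following notion. For the first assertion it is enough to take $X=M$
throughout.

\begin{definition}
A {\bf pluriclosed model} of $M$ is a holomorphic bimeromorphic map
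$p:X\to M$ from a compact manifold $X$, together with a pluriclosed
Hermitian form $\omega$ on $X$. Forms on $M$ and their pullbacks to $X$ are
denoted by the same letters.
\end{definition}

\begin{remark}\label{model}
If $M$ is bimeromorphic to a pluriclosed manifold $X_0$, then it has a
pluriclosed model. Indeed, by Hironaka's theorem the map
$X_0\dashrightarrow M$ becomes holomorphic after finitely many blow-ups
with smooth centres, and such blow-ups preserve the existence of a
pluriclosed metric \cite{FT}.
\end{remark}

\begin{claim}\label{pull}
The map $p^*:H^{r,s}(M)\to H^{r,s}(X)$ is injective. It is bijective if
$s=0$ or $r=m$.
\end{claim}

\begin{proof}
The push-forward of currents is a left inverse of $p^*$. Holomorphic forms
descend to $M$ by Hartogs' theorem. The numbers $h^{0,s}$ are bimeromorphic
invariants, hence so are the numbers $h^{m,s}$, by Serre duality.
\end{proof}

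\begin{claim}\label{exc}
Let $Z\subset X$ be the exceptional divisor of $p$. Let $T$ be a positive
$\del\db$-closed $(1,1)$-current supported on $Z$, which vanishes on all
closed $(m-1,m-1)$-forms. Then $T=0$.
\end{claim}

\begin{proof}
By the support theorem of Alessandrini and Bassanelli \cite{AB}, a positive
$\del\db$-closed $(1,1)$-current supported on a compact divisor is a linear
combination, with constant coefficients, of the currents of integration
over its components. Thus $T$ is an exceptional $\R$-divisor. The class of
any curve in $X$ is represented by a smooth closed $(m-1,m-1)$-form, so this
divisor has degree zero on every curve. By the negativity lemma
\cite[Lemma 1.3]{Wa}, an exceptional divisor which is numerically trivial
over $M$ is zero.
\end{proof}

\section{The obstruction to K\"ahlerness}

In this section $(M,\Omega)$ is holomorphically symplectic, and
$(X,\omega)$ is a pluriclosed model of $M$.

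\subsection{The symplectic trace of the torsion}

Put $\tau:=-i\,\del\omega$. This is a closed $(2,1)$-form on $X$, so
$\tau\wedge\Omega^{n-1}$ defines a class in $H^{m,1}(X)$. By
Claim \ref{pull} and \eqref{lef}, there are a $\db$-closed form
$\xi\in\Lambda^{0,1}(M)$ and a form $g\in\Lambda^{m,0}(X)$ such that
\begin{equation}\label{xi}
\tau\wedge\Omega^{n-1}+\db g=\xi\wedge\Omega^n .
\end{equation}
The class $[\xi]\in H^1(M,\calo_M)$ does not depend on these choices. It
vanishes if and only if $\tau\wedge\Omega^{n-1}$ is $\db$-exact. When $X=M$
one can take $g=0$.

\begin{definition}
We call $[\xi]$ the {\bf obstruction class} of $(X,\omega)$.
\end{definition}

\begin{example}
A Kodaira-Thurston surface has a $(1,0)$-coframe $x,y$ with $dx=0$ and
$dy=x\wedge\bar x$. For $\Omega=x\wedge y$ and
$\omega=i(x\wedge\bar x+y\wedge\bar y)$, one finds $\xi=-\bar x$. This is
conjugate to a non-zero closed holomorphic form, so $[\xi]\neq0$.
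\end{example}

\subsection{The mass estimate}

\begin{proposition}\label{mass}
Assume that $[\xi]=0$. Then there is a constant $C$ such that
\[
\int_X\omega'\wedge\omega\wedge\Theta\le C
\]
for every positive form $\omega'$ in the Aeppli class of $\omega$.
\end{proposition}

\begin{proof}
Choose $h\in\Lambda^{m,0}(X)$ with $\del\omega\wedge\Omega^{n-1}=\db h$.
Equip $\Lambda^{m,0}(X)$ with the positive definite Hermitian product
$\langle h_1,h_2\rangle=\int_X h_1\wedge\bar h_2$. Write
\[
\omega'=\omega+e,\qquad e=\db\alpha+\del\bar\alpha,\qquad
k:=\del\alpha\wedge\Omega^{n-1}\in\Lambda^{m,0}(X).
\]
We have $d(\alpha+\bar\alpha)=\del\alpha+e+\db\bar\alpha$. Since $\Theta$ is
closed, Stokes' theorem gives
\[
0=\int_X\big(d(\alpha+\bar\alpha)\big)^2\wedge\Theta
 =\int_X e^2\wedge\Theta+2\|k\|^2 .
\]
Integrating by parts twice, we also get
\[
\int_X\omega\wedge\del\bar\alpha\wedge\Theta
=-\int_X\del\omega\wedge\bar\alpha\wedge\Theta
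=-\int_X\db h\wedge\bar\alpha\wedge\bar\Omega^{n-1}
=\langle h,k\rangle .
\]
Let $V=\int_X\omega^2\wedge\Theta$. These two identities give
\begin{align}
\int_X\omega'\wedge\omega\wedge\Theta&=V+2\Re\langle h,k\rangle,\label{lin}\\
\int_X\omega'\wedge\omega'\wedge\Theta&=V+4\Re\langle h,k\rangle-2\|k\|^2.
\label{quad}
\end{align}
By Claim \ref{pos}, the left side of \eqref{quad} is non-negative. Hence
$\|k-h\|^2\le\|h\|^2+V/2$. Thus $\|k\|$ is bounded independently of
$\omega'$, and so is \eqref{lin}.
\end{proof}

\begin{theorem}\label{obstruction}
The manifold $X$ admits a K\"ahler metric if and only if $[\xi]=0$.
\end{theorem}

\begin{proof}
If $X$ is K\"ahler, then $\tau$ is $\db$-exact by the $\del\db$-lemma, and
$[\xi]=0$.

Conversely, suppose that $[\xi]=0$ and $X$ is not K\"ahler. By
Theorem \ref{CZ}, the Aeppli class of $\omega$ contains positive forms
$\omega_j$ with masses $\mu_j\to\infty$. A subsequence of $\omega_j/\mu_j$
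converges weakly to a positive $\del\db$-closed current $T$ of mass~1.

By Proposition \ref{mass}, $\int_X T\wedge\omega\wedge\Theta=0$. By
Claim \ref{pos}, $T$ is therefore supported on the zero set of $\Omega^n$.
This set is the critical locus of $p$, that is, the exceptional divisor $Z$.
If $X=M$, this is already a contradiction.

In general, for a closed $(m-1,m-1)$-form $\rho$ we have
$\int_X\omega_j\wedge\rho=\int_X\omega\wedge\rho$ for all $j$, and hence
$\int_X T\wedge\rho=0$. Claim \ref{exc} gives $T=0$, a contradiction.
\end{proof}

\section{Hodge theory on pluriclosed manifolds}

In this section $(X,\omega)$ is any compact pluriclosed manifold of
dimension $m$, and $\tau=-i\,\del\omega$. The decomposition of forms and the
identity of Laplacians below are due to Cavalcanti \cite{Ca}, who works with
generalized geometry. We give direct proofs, in the form needed later.

\subsection{The twisted differential and its polarization}

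Since $\tau$ is closed and of odd degree, the operators
\[
d_\tau:=d+\tau\wedge,\qquad \db_\tau:=\db+\tau\wedge
\]
square to zero. We have $d_\tau=\del+\db_\tau$, where $\del$ preserves
$\Lambda^{*,q}$ and $\db_\tau$ maps $\Lambda^{*,q}$ to $\Lambda^{*,q+1}$.
Put $F_q:=\bigoplus_{s\le q}\Lambda^{*,s}$. Then
$d_\tau F_q\subset F_{q+1}$, and $d_\tau$ induces $\db_\tau$ on the quotients
$F_q/F_{q-1}=\Lambda^{*,q}$.

For a form $\psi$ of degree $k$, put
$\psi^\dagger:=(-1)^{k(k-1)/2}\,\bar\psi$, and extend this additively. Then
\[
(\phi\wedge\psi)^\dagger=\psi^\dagger\wedge\phi^\dagger,\qquad
d(\psi^\dagger)=(-1)^k(d\psi)^\dagger .
\]
Let $\Psi:=-i\omega$, so that $\tau=\del\Psi$ and $\tau^\dagger=\db\Psi$.
Define a sesquilinear pairing on forms by
\begin{equation}\label{B}
B(\phi,\psi):=i^m\int_X e^{\Psi}\wedge\phi\wedge\psi^\dagger ,
\end{equation}
where only the component of top degree is integrated.

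\begin{lemma}\label{sym}
$B(d_\tau\phi,\psi)=B(\phi,d_\tau\psi)$ for all $\phi$ and $\psi$.
\end{lemma}

\begin{proof}
We may assume that $\phi$ and $\psi$ are homogeneous, and that the sum of
their degrees is odd, since otherwise both sides vanish. Stokes' theorem for
$e^\Psi\wedge\phi\wedge\psi^\dagger$ gives
\[
B(\phi,d\psi)=B(d\phi+d\Psi\wedge\phi,\ \psi).
\]
Since $\phi\wedge\psi^\dagger$ is odd, we have
$\phi\wedge(\tau\wedge\psi)^\dagger=-\db\Psi\wedge\phi\wedge\psi^\dagger$,
so that
\[
B(\phi,\tau\wedge\psi)=-B(\db\Psi\wedge\phi,\ \psi).
\]
The sum of these two identities is the assertion.
\end{proof}

\begin{lemma}\label{W}
The bundle of complex differential forms is a direct sum of smooth
subbundles $W_0\oplus\dots\oplus W_m$ with the following properties.
\begin{description}
\item[(i)] $F_q=W_0\oplus\dots\oplus W_q$.
\item[(ii)] The $W_q$ are mutually $B$-orthogonal, and $(-1)^qB$ is
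Hermitian and positive definite on $W_q$.
\item[(iii)] Each $W_q$ is the $B$-orthogonal sum of its even and odd parts.
\end{description}
\end{lemma}

\begin{proof}
Fix a point, and choose a coframe with $\Psi=\sum z_j\wedge\bar z_j$. Let
$B_0(\phi,\psi)$ be the coefficient of $\prod_j(z_j\wedge\bar z_j)$ in
$e^\Psi\wedge\phi\wedge\psi^\dagger$. Then
$B=\int_X B_0\,\omega^m/m!$.

Suppose first that $m=1$, and put $w=z\wedge\bar z-1$. Then $w^\dagger=w$,
$e^\Psi w=-1$ and $e^\Psi w^2=1-z\wedge\bar z$. It follows that the basis
$1,\ z,\ \bar z,\ w$ is orthogonal for $B_0$, with squares $1,\ 1,\ -1,\ -1$.

In general, consider the basis of products
$\phi=\phi_1\wedge\dots\wedge\phi_m$ with
$\phi_j\in\{1,z_j,\bar z_j,w_j\}$. For two such products, $B_0(\phi,\psi)$
vanishes unless every $\phi_j\wedge\psi_j^\dagger$ is even. In that case
\[
e^\Psi\wedge\phi\wedge\psi^\dagger
=\prod_j\,(1+z_j\wedge\bar z_j)\wedge\phi_j\wedge\psi_j^\dagger .
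\]
So this basis is orthogonal, and $B_0(\phi,\phi)=(-1)^q$, where $q$ is the
number of indices $j$ with $\phi_j\in\{\bar z_j,w_j\}$.

Let $W_q$ be the span of the products with a given $q$. Modulo $F_{q-1}$ and
up to sign, these products are the monomials $z_I\wedge\bar z_J$ with
$|J|=q$, each occurring once. This proves (i)--(iii) at the given point.
Finally, $W_q$ is the orthogonal complement of $F_{q-1}$ in $F_q$. Hence it
does not depend on the coframe, and it is a smooth subbundle.
\end{proof}

Let $S$ act on $W_q$ as $(-1)^q$. Then $(\phi,\psi):=B(S\phi,\psi)$ is an
$L^2$ Hermitian product, and all adjoints are taken with respect to it.

If $\phi\in W_q$ and $\psi\in F_{q-2}$, then
$B(d_\tau\phi,\psi)=B(\phi,d_\tau\psi)=0$. Together with
$d_\tau F_q\subset F_{q+1}$, this shows that
\[
d_\tau=d_++d_0+d_-,\qquad d_\pm W_q\subset W_{q\pm1},\quad
d_0W_q\subset W_q .
\]
The isomorphisms $W_q\cong F_q/F_{q-1}$ identify $d_+$ with $\db_\tau$. In
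particular, $(W_*,d_+)$ is an elliptic complex.

\begin{proposition}\label{lap}
One has
$d_\tau d_\tau^*+d_\tau^*d_\tau=4\,(d_+d_+^*+d_+^*d_+)$.
In particular, every $d_+$-harmonic form is $d_\tau$-closed.
\end{proposition}

\begin{proof}
By Lemma \ref{sym}, $d_\tau^*=Sd_\tau S=-d_++d_0-d_-$. Comparing degrees, we
get $d_+^*=-d_-$, and therefore $d_\tau-d_\tau^*=2(d_+-d_+^*)$. Now square
both sides, using $d_\tau^2=0$ and $d_+^2=0$.
\end{proof}

\subsection{Twisted closed forms of antiholomorphic degree one}

\begin{proposition}\label{lift}
Let $u\in\Lambda^{*,1}$ be an odd form with $\db_\tau u=0$. Then there is an
odd form $\gamma\in\Lambda^{*,0}$ with $d_\tau(u+\gamma)=0$.
\end{proposition}

\begin{proof}
The $W_1$-component of $u$ is $d_+$-closed. By Hodge theory for the complex
$(W_*,d_+)$, it equals $h+d_+b$, where $h\in W_1$ is odd and harmonic, and
$b\in W_0$ is even. The form $h+d_\tau b$ is odd, and it is $d_\tau$-closed
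by Proposition \ref{lap}. It lies in $F_1$ and has the same $W_1$-component
as $u$. Hence it differs from $u$ by an element of $W_0=\Lambda^{*,0}$.
\end{proof}

\begin{proposition}\label{null}
Assume that $X$ has no non-zero holomorphic forms of odd degree. Let
$c\in F_1$ be an odd form with $d_\tau c=0$ and $B(c,c)=0$. Then
$c=d_\tau b$ for some even form $b\in\Lambda^{*,0}$.
\end{proposition}

\begin{proof}
The $W_1$-component of $c$ is $d_+$-closed. Write it as $h+d_+b$, as in the
previous proof. Then $c':=c-h-d_\tau b$ is an odd $d_\tau$-closed element of
$\Lambda^{*,0}$. Multiplication by $\tau$ raises the holomorphic degree by
two. So if $c'\neq0$, the equation $\db_\tau c'=0$ shows that its lowest
non-zero component is holomorphic, contrary to the assumption. Thus
$c=h+d_\tau b$. By Lemma \ref{sym},
\[
0=B(c,c)=B(h,h)=-(h,h),
\]
and hence $h=0$.
\end{proof}

\section{Vanishing of the obstruction class}

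In the first two subsections, $(M,\Omega)$ is a holomorphically symplectic
manifold of dimension $m=2n$ with a pluriclosed model $(X,\omega)$. By
Claim \ref{pull}, $M$ and $X$ have the same holomorphic forms.

\subsection{The obstruction class and closed 1-forms}

\begin{theorem}\label{closed}
Assume that all closed holomorphic forms on $M$ of odd degree at most $m-3$
vanish. Then there is $a\in\Lambda^{1,0}(M)$ such that $d(\xi+a)$ is a
holomorphic 2-form. If, in addition, all exact holomorphic 2-forms vanish,
then $\xi$ is the $(0,1)$-part of a closed complex 1-form.
\end{theorem}

\begin{proof}
{\bf Step 1.} Put $\psi:=\Omega^{n-1}+g$, with $g$ as in \eqref{xi}. Since
$\tau\wedge g=0$ for reasons of type, \eqref{xi} says that
$\db_\tau\psi=\xi\wedge\Omega^n$. The odd form
$u:=\xi\wedge\psi\in\Lambda^{*,1}(X)$ therefore satisfies
\[
\db_\tau u=-\xi\wedge\db_\tau\psi=-\xi\wedge\xi\wedge\Omega^n=0 .
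\]
Also $\del u=\del\xi\wedge\Omega^{n-1}$, because $\xi\wedge g$ has type
$(m,1)$.

\smallskip
{\bf Step 2.} By Proposition \ref{lift}, there is a form
$\gamma=\gamma_1+\gamma_3+\dots+\gamma_{m-1}$, with
$\gamma_k\in\Lambda^{k,0}(X)$, such that $d_\tau(u+\gamma)=0$. The components
of this equation in $\Lambda^{*,0}$ and $\Lambda^{*,1}$ are
\begin{equation}\label{gamma}
\del\gamma=0,\qquad
\db\gamma+\tau\wedge\gamma=-\del\xi\wedge\Omega^{n-1}.
\end{equation}
The form $\del\xi\wedge\Omega^{n-1}$ has type $(m-1,1)$. If the lowest
non-zero component of $\gamma$ had degree at most $m-3$, it would be closed
and holomorphic by \eqref{gamma}, which is excluded. Hence
$\gamma=\gamma_{m-1}$. Then $\tau\wedge\gamma=0$, and
$\del\xi\wedge\Omega^{n-1}$ is $\db$-exact on $X$.

\smallskip
{\bf Step 3.} By Claim \ref{pull}, this form is also $\db$-exact on $M$. By
\eqref{lef}, there is $a\in\Lambda^{1,0}(M)$ with $\db a=-\del\xi$. Then
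$d(\xi+a)=\del a$. This is a closed form of type $(2,0)$, so it is
holomorphic.
\end{proof}

\subsection{The first Betti number}

Without a K\"ahler metric, the absence of holomorphic 1-forms does not imply
$b_1=0$, as the Hopf surface shows. The next proof deforms the holomorphic
volume form along a formal family of flat line bundles, in the spirit of
Green and Lazarsfeld \cite{GL}.

\begin{theorem}\label{betti}
Assume that the algebra of holomorphic forms on $M$ is generated by
$\Omega$. Then $b_1(M)=0$.
\end{theorem}

\begin{proof}
Let $A$ be a closed real 1-form on $M$, and let $\eta$ be its $(0,1)$-part.

\smallskip
{\bf Step 1.} We construct even forms $\phi_k\in\Lambda^{*,0}(X)$, with
$\phi_{-1}=0$ and $\phi_0=\Omega^n$, such that
\begin{equation}\label{chain}
d_\tau\phi_k=A\wedge\phi_{k-1}\qquad\text{for all }k\ge0 .
\end{equation}
This holds for $k=0$. Given $\phi_k$, consider the odd form
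$c=A\wedge\phi_k\in F_1$. It satisfies
\[
d_\tau c=-A\wedge d_\tau\phi_k=-A\wedge A\wedge\phi_{k-1}=0 .
\]
Since $A$ is real, $A^\dagger=A$, and
$c\wedge c^\dagger=A\wedge\phi_k\wedge\phi_k^\dagger\wedge A=0$. Hence
$B(c,c)=0$, and Proposition \ref{null} provides $\phi_{k+1}$.

\smallskip
{\bf Step 2.} Let $2j$ be the smallest degree in which some $\phi_k$ has a
non-zero component, and let $\beta_k$ be the component of $\phi_k$ of degree
$2j$. The $(2j,1)$-part of \eqref{chain} reads
\[
\db\beta_k=\eta\wedge\beta_{k-1}.
\]
Take the first $k$ with $\beta_k\neq0$. Then $\beta_k$ is holomorphic, so
$\beta_k=\lambda\Omega^j$ with $\lambda\in\C\setminus\{0\}$. Consequently
\[
\db\big(\beta_{k+1}\wedge\Omega^{n-j}\big)=\lambda\,\eta\wedge\Omega^n .
\]

\smallskip
{\bf Step 3.} By Claim \ref{pull} and \eqref{lef}, we have $\eta=\db f$ for
a function $f$ on $M$. Then $A=\db f+\del\bar f$, and
$0=dA=\del\db(f-\bar f)$. The function $\Im f$ is pluriharmonic, hence
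constant. Therefore $A=d\Re f$ is exact.
\end{proof}

\subsection{Siu's theorem in higher dimension}

\begin{theorem}\label{main}
Let $M$ be a compact holomorphically symplectic manifold satisfying one of
the conditions (a), (b), (c) of Theorem \ref{intro}. Then every pluriclosed
model of $M$ admits a K\"ahler metric. In particular, $M$ is hyperk\"ahler
if and only if it admits a pluriclosed metric, and $M$ is of Fujiki class C
if and only if it is bimeromorphic to a compact pluriclosed manifold.
\end{theorem}

\begin{proof}
By Theorem \ref{obstruction}, it is enough to show that $[\xi]=0$. In case
(b) there is nothing to prove.

In case (c), closed holomorphic 1-forms vanish because $b_1(M)=0$. So
Theorem \ref{closed} applies, and $\xi$ is the $(0,1)$-part of a closed
1-form. This 1-form is exact, hence $\xi$ is $\db$-exact.

Case (a) reduces to (c). Indeed, $b_1(M)=0$ by Theorem \ref{betti}, there
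are no holomorphic forms of odd degree, and $\Omega$ is not exact because
$\int_M(\Omega\wedge\bar\Omega)^n>0$.

The last two assertions follow by taking $X=M$ and by Remark \ref{model},
respectively. The converse implications hold because K\"ahler metrics are
pluriclosed.
\end{proof}

\begin{corollary}\label{ihs}
A compact complex manifold is hyperk\"ahler of maximal holonomy if and only
if it admits a pluriclosed metric and its algebra of holomorphic forms is
generated by a holomorphic symplectic form.
\end{corollary}

\begin{proof}
The conditions are necessary by \cite{Be}. If they hold, the manifold is
K\"ahler by Theorem \ref{main}. A compact K\"ahler holomorphically
symplectic manifold with $h^{1,0}=0$ and $h^{2,0}=1$ is simply connected
\cite{Sch}.
\end{proof}

\begin{corollary}\label{four}
A compact pluriclosed holomorphically symplectic fourfold with $b_1=0$ and
$H^{2,0}=\C$ is hyperk\"ahler.
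\end{corollary}

\begin{proof}
Condition (c) holds, since $\Omega$ is not exact and $2n-3=1$.
\end{proof}

\begin{remark}
The Bogomolov-Guan manifolds satisfy (a)
\cite[proof of Proposition 5.9]{KV} and are not of class C \cite{Bo,KR}.
By Theorem \ref{main}, no manifold bimeromorphic to one of them is
pluriclosed. A non-K\"ahler Mukai flop of a hyperk\"ahler manifold of maximal
holonomy has a pluriclosed model, but is not pluriclosed itself.
\end{remark}

By case (c), a pluriclosed counterexample to Todorov's statement would have
dimension $2n\ge6$ and carry a non-zero closed holomorphic form of odd
degree between $3$ and $2n-3$. We have not excluded this possibility. We
expect that the Kodaira-Thurston surface is typical.

\begin{conjecture}\label{conj}
A compact pluriclosed holomorphically symplectic manifold which is not
K\"ahler carries a non-zero closed holomorphic 1-form.
\end{conjecture}

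\end{document}
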